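\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\ch}{\mathscr{H}}
\newcommand{\pat}{\partial}
\newcommand{\bpat}{\bar{\partial}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title[Critical points on several levels]
{Critical points on several levels, interpolation and Chmutov's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

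\begin{document}

\begin{abstract}
Let $f$ be an arbitrary complex polynomial of degree at most $d$ in $n$
variables. We prove that the isolated critical points of $f$ lying on any
$k$ levels impose independent conditions on polynomials of degree at most
$\lfloor (n+k-1)d/2\rfloor-n$. For even $d$ and $k\le n+1$ this degree is
optimal up to the additive constant $k-1$. Nothing is assumed about $f$ at
infinity or about the rest of its critical locus.

The theorem has the following consequences for Chmutov's problem on the
distribution of critical points among levels:
\begin{itemize}
\item In every dimension $n\ge3$, two levels carry at most $\frac56d^n$
isolated critical points. This is the constant which Chmutov conjectured for
$n=2$; that case is not settled here.
\item A threefold of degree $d$ in $\IP^4$ whose affine equation has separated
variables has at most $\frac5{12}d^4+O(d^3)$ isolated singular points.
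\end{itemize}
The proof uses a monotonicity theorem for the values which the ground states
of a Witten Laplacian take at the critical points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Nodes and critical values: the origin of the problem}

The largest possible number of nodes on a hypersurface of degree $d$ in
$\IP^n$ is not known for $n\ge3$, even to leading order in $d$. Varchenko's
semicontinuity theorem \cite{Va} gives the upper bounds $\frac{23}{48}d^3$ in
$\IP^3$ and $\frac{11}{24}d^4$ in $\IP^4$, up to terms of lower order. For
surfaces Miyaoka \cite{Mi} obtained $\frac49d(d-1)^2$.

The standard examples in large degree are due to Chmutov \cite{Ch1}. They have
\emph{separated variables}: the affine equation is $g(x)=h(y)$, where $x$ and
$y$ are disjoint nonempty groups of coordinates. A singular point is then a
pair of critical points of $g$ and $h$ with a common critical value. So one
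wants polynomials whose critical points crowd onto a few levels, as those of
the Chebyshev polynomial $T_d$ do. This leads to the following question (see
\cite{Ch2}).

\begin{prob}\label{prob:count}
Let $M_n(d,k)$ be the largest number of isolated critical points which a
polynomial of degree at most $d$ on $\C^n$ can have on $k$ levels. How large
is $M_n(d,k)$?
\end{prob}

For a single level, the number of singular points is closely tied to their
interpolation properties, a subject going back to Severi. We ask the
corresponding question for several levels. A finite set $\Sigma\subset\C^n$
\emph{imposes independent conditions in degree $m$} if every function on
$\Sigma$ is the restriction of a polynomial of degree at most $m$.

\begin{prob}\label{prob:interp}
Find the least integer $m_n(d,k)$ such that, for every polynomial of degree at
most $d$ on $\C^n$, the isolated critical points on any $k$ levels impose
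independent conditions in degree $m_n(d,k)$.
\end{prob}

\subsection{Earlier progress}

For $k=1$, Problem \ref{prob:interp} has been treated by Hodge theory.
Nodal hypersurfaces were studied by Dimca \cite{Di} and by Dimca and Saito
\cite{DS}. Arbitrary reduced hypersurfaces were studied by Musta\c{t}\u{a} and
Popa \cite{MP1,MP2}, using vanishing theorems for Hodge ideals. The required
degree is $nd/2+O(1)$. One can separate $k$ levels by a polynomial of degree
$k-1$ in $f$, and this gives
\[
m_n(d,k)\le \left(\tfrac n2+k-1\right)d+O(1).
\]

Problem \ref{prob:count} has been studied mainly for $n=k=2$. The folding
polynomials used in \cite{Ch1} have three critical levels, carrying
asymptotically $\frac12d^2$, $\frac13d^2$ and $\frac16d^2$ critical points.
For nondegenerate polynomials Chmutov proved the asymptotic upper bound
$\frac78d^2$ for two levels, and conjectured that the correct constant is
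$\frac56$; see \cite{Ch2} and the account in \cite{BLS}. Breske, Labs and van
Straten \cite{BLS} confirmed the conjecture for simple real line arrangements.
For $n=3$ and $k=2$, the best published estimate known to us is twice
Miyaoka's bound. It has the constant $\frac89$, and it requires conditions on
all the singularities of the two projective surfaces.

\subsection{Main results}

We show that each additional level costs $d/2$ in degree, instead of $d$.
Throughout, $d\ge2$. The \emph{multiplicity} of a critical point $p$ of $f$ is
the order of vanishing of $f-f(p)$ at $p$, so it is at least $2$.

\begin{thm}[proved in Section \ref{sec:interp}]\label{thm:main}
Let $f$ be a polynomial of degree at most $d$ on $\C^n$ and let $\mu\ge2$.
Let $\Sigma$ be a set of isolated critical points of $f$, each of multiplicity
at least $\mu$, on which $f$ takes at most $k$ values. Then $\Sigma$ imposes
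independent conditions in every degree
\[
m\ \ge\ \Big\lfloor\Big(\frac n\mu+\frac{k-1}2\Big)d\Big\rfloor-n .
\]
\end{thm}

The polynomial may be degenerate at infinity. It may also have critical loci of
positive dimension, on the chosen levels or elsewhere. Together with an
elementary example, the theorem solves Problem \ref{prob:interp} up to a
constant independent of $d$.

\begin{crl}[see Example \ref{ex:sharp}]\label{crl:sharp}
For $1\le k\le n+1$ we have $m_n(d,k)=\frac12(n+k-1)d+O(1)$. If $d$ is even,
then
\[
\tfrac12(n+k-1)d-n-(k-1)\ \le\ m_n(d,k)\ \le\ \tfrac12(n+k-1)d-n .
\]
\end{crl}

For Problem \ref{prob:count} we obtain the following estimates.

\begin{thm}[proved in Section \ref{subsec:count}]\label{thm:count}
For all $n$, $d$ and $k$,
\[
M_n(d,k)\le\#\Big\{a\in\Z^n:\ 0<a_j<d,\ \ \sum_j a_j\le\tfrac12(n+k-1)d\Big\}.
\]
In particular $M_3(d,2)\le(d-1)^3-\binom{d-1}3$, and
\[
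M_n(d,2)\le\tfrac56\,d^n\qquad\text{for every }n\ge3 .
\]
\end{thm}

For two levels and $n=2,3,4$ the leading constants in the first bound are
$\frac78$, $\frac56$ and $\frac{307}{384}$. The first of these recovers
Chmutov's bound.

\begin{crl}[proved in Section \ref{subsec:sep}]\label{crl:sep}
A hypersurface of degree $d$ in $\IP^4$ with separated variables has at most
$\frac5{12}d^4+(d-1)^3$ isolated singular points.
\end{crl}

\subsection{Relation to other subjects}

\subsubsection{\underline{$tt^*$ geometry}}

We work with the $L^2$ cohomology of $\bpat+\tau\,dg\wedge$, where $g$ is a
polynomial and $\tau>0$. Its metric satisfies a differential equation in
$\tau$, found by Cecotti and Vafa \cite{CV}; see also \cite{CFIV}. The analytic
facts which we need about this complex are contained in Fan's work \cite{Fa}.
We recall them in Section \ref{sec:harm}, together with a short derivation of
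the equation. Passing to subspaces invariant under multiplication by $g$ is
the usual Chern--Weil argument for Higgs subbundles \cite{Si}.

\subsubsection{\underline{$L^2$ extension}}

Berndtsson and Lempert \cite{BL} proved the Ohsawa--Takegoshi theorem by showing
that the logarithm of the norm of an evaluation functional is convex in a
parameter, and hence monotone after normalization. We follow this pattern, but
apply it to an exterior product of $k$ functionals, one from each level.

A linear relation among the points of $\Sigma$ in degree $m$ gives relations in
degrees $m,m-d,\dots,m-(k-1)d$ when it is multiplied by powers of $f$. The
exterior product sees the mean of these degrees. This is the source of the term
$(k-1)d/2$ in Theorem \ref{thm:main}.

\subsection{Further problems}

We do not determine the leading constant in Problem \ref{prob:count}. In
particular, we do not prove Chmutov's conjecture for $n=2$. For $n=3$, the sum
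of a folding polynomial and a suitably normalized $T_d$ has asymptotically
$\frac5{12}d^3$ and $\frac14d^3$ critical points on two of its levels. The
constant for two levels therefore lies between $\frac23$ and $\frac56$.
Likewise, the difference of two copies of a folding polynomial gives
asymptotically $\frac7{18}d^4$ nodes in $\IP^4$, and we do not know whether
Corollary \ref{crl:sep} is asymptotically sharp.

\section{Harmonic forms and their values at critical points}\label{sec:harm}

\subsection{Preliminaries on the twisted Laplacian}

\subsubsection{\underline{The operators}}

We use Lebesgue measure on $\C^n$ and declare the forms $dz_j,d\bar z_j$
orthonormal. Let $e_j,\bar e_j$ be exterior multiplication by $dz_j,d\bar z_j$,
and let $\iota_j,\bar\iota_j$ be their adjoints. For a polynomial $g$, write
$g_j=\pat_jg$ and $g_{jl}=\pat_j\pat_lg$. We use the following operators and
their adjoints:
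\begin{align*}
D=D_g&=\sum_j(\bar e_j\bpat_j+g_je_j),&
D^*&=\sum_j(-\bar\iota_j\pat_j+\overline{g_j}\,\iota_j),\\
D'&=\sum_j(e_j\pat_j+\overline{g_j}\,\bar e_j),&
D'^*&=\sum_j(-\iota_j\bpat_j+g_j\bar\iota_j).
\end{align*}
Thus $D=\bpat+dg\wedge$ and $D^2=D'^2=0$. The anticommutation relations give
the K\"ahler identity
\begin{equation}\label{eq:kahler}
\Delta:=DD^*+D^*D=D'D'^*+D'^*D'=-\sum_j\pat_j\bpat_j+W,
\end{equation}
where
\[
W=|dg|^2+\sum_{j,l}\big(g_{jl}\,e_j\bar\iota_l+\overline{g_{jl}}\,\bar e_j\iota_l\big).
\]
The first order operators are taken with their maximal domains in $L^2$.
Cutting off and mollifying shows that compactly supported smooth forms are
dense in each graph norm. Hence $D^*$ and $D'^*$ are the Hilbert space adjoints.

\subsubsection{\underline{Hodge decomposition}}

\begin{df}
A polynomial $g$ is \emph{regular at infinity} if $\deg g\ge2$ and its leading
form has no critical point other than the origin.
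\end{df}

The next statement is a special case of the results in
\cite[\S\S2.4, 2.5, 3.4]{Fa}.

\begin{prop}\label{prop:hodge}
Let $g$ be regular at infinity.
\begin{enumerate}
\item $\Delta$ is essentially self-adjoint and has compact resolvent.
\item Every $\alpha\in\ker\Delta$ is smooth, is annihilated by
$D,D^*,D',D'^*$, and satisfies $|z|^l\alpha\in L^2$ for all $l\ge0$.
\item There are orthogonal decompositions into closed subspaces
\[
L^2=\ker\Delta\oplus\im D\oplus\im D^*=\ker\Delta\oplus\im D'\oplus\im D'^* .
\]
\item Let $G$ be the Green operator of $\Delta$, let $A$ be any of
$D,D^*,D',D'^*$, and let $\gamma$ lie in the domain of $A$. Then the component
of $\gamma$ in $\im A^*$ has squared norm $\langle GA\gamma,A\gamma\rangle$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $r=\deg g$. Then $|dg|^2\ge c|z|^{2r-2}-C$, while the second derivatives of
$g$ are $O(1+|z|^{r-2})$. So the lowest eigenvalue of the Hermitian matrix
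$W(z)$ tends to $+\infty$ as $|z|\to\infty$. Now (1) is the standard theorem on
Schr\"odinger operators with a confining potential.

If $\Delta\alpha=0$ and $\chi$ is a real test function, integration by parts
gives
\[
\int\chi^2\langle W\alpha,\alpha\rangle\le\frac14\int|\nabla\chi|^2|\alpha|^2 .
\]
Taking for $\chi$ cut-offs of $(1+|z|^2)^{l/2}$ proves $|z|^l\alpha\in L^2$ by
induction on $l$. The rest of (2) follows from ellipticity and
\eqref{eq:kahler}.

Finally, each $A$ preserves the eigenspaces of $\Delta$. On an eigenspace with
eigenvalue $\lambda>0$, the orthogonal projection onto $\im A^*$ is
$\lambda^{-1}A^*A$. Since the positive spectrum is bounded away from $0$,
expansion in eigenforms gives (3) and (4).
\end{proof}

\subsection{Evaluation functionals}

Let $g$ be regular at infinity. Let $\ch_g=\ker D/\im D$ be the $L^2$ cohomology
in total degree $n$. It is finite dimensional. With the quotient norm, it is
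isometric to the space of harmonic $n$-forms.

Write $dz=dz_1\wedge\dots\wedge dz_n$. For a smooth $n$-form $\alpha$, let
$\ev_p(\alpha)$ be the coefficient of $dz$ in $\alpha$ at the point $p$.

\begin{lm}\label{lm:ev}
Let $p$ be a critical point of $g$. Evaluation of any smooth representative
defines a linear functional $\ev_p:\ch_g\to\C$.
\end{lm}

\begin{proof}
Every class has a smooth representative, namely the harmonic one. Suppose that
$\alpha\in\im D$ is smooth. Write $\alpha=D\beta$ with $D^*\beta=0$. Then
$\beta$ is smooth, because $D+D^*$ is elliptic. The $(n,0)$-component of
$D\beta$ is $dg\wedge\beta^{n-1,0}$, and it vanishes at $p$.
\end{proof}

\subsection{Two local lemmas}

The first lemma will bound evaluation functionals from above. It is the twisted
Poincar\'e lemma of \cite[\S2.5]{Fa}, with estimates added.

\begin{lm}\label{lm:local}
Let $g$ be holomorphic on a ball $B\subset\C^n$ of radius $r$, with
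$|dg|\le M/r$ on $B$. Let $\alpha$ be a smooth square integrable $n$-form on $B$
with $D_g\alpha=0$. Then there is a holomorphic function $h$ on $B$ such that
\begin{enumerate}
\item $h(p)=\ev_p(\alpha)$ at every critical point $p\in B$ of $g$;
\item $|h|\le Cr^{-n}\|\alpha\|_{L^2(B)}$ on the concentric ball of radius
$r/2$.
\end{enumerate}
The constant $C$ depends only on $n$ and $M$.
\end{lm}

\begin{proof}
We use H\"ormander's theorem \cite{Ho} in the following form. A $\bpat$-closed
$L^2$ form $\eta$ on $B$ of positive antiholomorphic degree equals $\bpat\gamma$
for some $\gamma$ with $\|\gamma\|\le C_nr\|\eta\|$. If $\eta$ is smooth, the
solution of least norm is smooth in $B$ by interior ellipticity.

Let $\alpha_j$ be the component of $\alpha$ of type $(j,n-j)$. The equation
$D_g\alpha=0$ says that $\bpat\alpha_j=-dg\wedge\alpha_{j-1}$. Put
$\eta_0=\alpha_0$, which is $\bpat$-closed. Given a smooth $\bpat$-closed
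$\eta_{j-1}$ with $1\le j\le n$, solve $\bpat\gamma_{j-1}=\eta_{j-1}$ as above
and put
\[
\eta_j=\alpha_j-dg\wedge\gamma_{j-1}.
\]
Since $\eta_{j-1}-\alpha_{j-1}$ is a multiple of $dg$, we get
$\bpat\eta_j=dg\wedge(\eta_{j-1}-\alpha_{j-1})=0$. Moreover
\[
\|\eta_j\|\le\|\alpha_j\|+C_nM\|\eta_{j-1}\| .
\]
So $\eta_n=h\,dz$, where $h$ is holomorphic and
$\|h\|_{L^2(B)}\le C\|\alpha\|_{L^2(B)}$. Property (1) holds because
$dg(p)=0$, and (2) is the mean value inequality.
\end{proof}

The second lemma will give a lower bound. The homotopy in its proof is the one
used by Li, Li and Saito \cite{LLS}.

\begin{lm}\label{lm:bump}
Let $f$ and $P$ be polynomials. Let $B$ be a ball with center $p$ such that $df$
has no zero on $\overline B\setminus\{p\}$. There are $\epsilon_0,C>0$ such
that, for $0\le\epsilon\le\epsilon_0$, there is a smooth $n$-form $\theta$ with
compact support in $B$ satisfying
\[
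D_{f+\epsilon P}\,\theta=0,\qquad \ev_p(\theta)=1,\qquad\|\theta\|\le C .
\]
\end{lm}

\begin{proof}
Put $g=f+\epsilon P$ and $D=D_g$. Let $B'$ be the concentric ball of half the
radius. For small $\epsilon$, the function $|dg|$ is bounded away from $0$ on
$\overline B\setminus B'$, uniformly in $\epsilon$. On this shell define
\[
V=|dg|^{-2}\sum_j\overline{g_j}\,\iota_j .
\]
Then $DV+VD=1+S$, where $S=\bpat V+V\bpat$. The operator $S$ has order zero and
bidegree $(-1,1)$, so it is nilpotent. Also $1+S$ commutes with $D$. Since
$D(dz)=0$, the form $\gamma=V(1+S)^{-1}dz$ satisfies $D\gamma=dz$ on the shell.

Fix $\rho\in C_c^\infty(B)$ equal to $1$ near $\overline{B'}$, and set
\[
\theta=dz-D\big((1-\rho)\gamma\big)\quad\text{on }B .
\]
This form is $D$-closed, equals $dz$ on $B'$, and vanishes outside the support
of $\rho$. Its coefficients are bounded uniformly in $\epsilon$.
\end{proof}

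\section{Deformation of the coupling constant}

In this section $g$ is regular at infinity, and $\tau=e^s$ with $s\in\R$.

\subsection{The family of metrics}

Let $N$ be the operator which multiplies forms of type $(a,b)$ by $(a-b)/2$.
Then
\[
e^{sN}D_g\,e^{-sN}=e^{-s/2}D_{\tau g}.
\]
So $e^{sN}$ induces an isomorphism $\ch_g\to\ch_{\tau g}$. At every critical
point $p$ it satisfies
\begin{equation}\label{eq:evscale}
\ev_p\circ\, e^{sN}=\tau^{n/2}\ev_p .
\end{equation}

Let $H_s$ be the Hermitian form on $\ch_g$ obtained by pulling back the metric
of $\ch_{\tau g}$. Put $E_s=e^{2sN}$. Let $\Pi$, $\Pi_+$, $\Pi_-$ be the
orthogonal projections onto $\ker\Delta$, $\im D$, $\im D^*$, all taken for the
polynomial $g$. If $\alpha$ is a harmonic $n$-form for $g$, then
\begin{equation}\label{eq:Hs}
\begin{split}
H_s(\alpha,\alpha)&=\min_{\beta\in\im D}\langle E_s(\alpha+\beta),\alpha+\beta\rangle\\
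&=\langle E_s\alpha,\alpha\rangle
-\big\langle(\Pi_+E_s\Pi_+)^{-1}\Pi_+E_s\alpha,\ \Pi_+E_s\alpha\big\rangle .
\end{split}
\end{equation}
Here the inverse is taken on $\im D$. Since $N$ is bounded, $H_s$ is real
analytic in $s$.

\subsection{The Cecotti--Vafa equation}

On harmonic $n$-forms define
\[
Q\alpha=\Pi(N\alpha),\qquad U\alpha=\Pi(g\alpha).
\]
The second operator is well defined by Proposition \ref{prop:hodge}(2). Its
adjoint is $U^*\alpha=\Pi(\bar g\alpha)$, and $Q$ is self-adjoint. The following
lemma is a form of the $tt^*$ equation in the direction of $\tau$; see
\cite{CV,CFIV} and \cite[\S4.2]{Fa}.

\begin{lm}\label{lm:tt}
With respect to $H_0$, the form $H_s$ is represented by the operator
\[
1+2sQ+2s^2\big(Q^2+UU^*-U^*U\big)+O(s^3).
\]
\end{lm}

\begin{proof}
Let $\alpha$ be harmonic. We have $\Pi_+E_s\alpha=2s\,\Pi_+N\alpha+O(s^2)$.
So in \eqref{eq:Hs} the coefficient of $s$ is $2\langle Q\alpha,\alpha\rangle$,
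and the coefficient of $s^2$ is
\begin{equation}\label{eq:second}
2\|N\alpha\|^2-4\|\Pi_+N\alpha\|^2
=2\|Q\alpha\|^2+2\|\Pi_-N\alpha\|^2-2\|\Pi_+N\alpha\|^2 .
\end{equation}

Comparing bidegrees gives
\[
[D,N]=\tfrac12(\bpat-dg\wedge),\qquad
[D^*,N]=\tfrac12\big((dg\wedge)^*-\bpat^*\big).
\]
Since $\alpha$ is annihilated by $D,D^*,D',D'^*$ and $g$ is holomorphic, it
follows that
\begin{align*}
D(N\alpha)&=-dg\wedge\alpha=-D'(g\alpha),& D'^*(g\alpha)&=0,\\
D^*(N\alpha)&=(dg\wedge)^*\alpha=-D'^*(\bar g\alpha),& D'(\bar g\alpha)&=0 .
\end{align*}
All forms occurring here are square integrable by Proposition
\ref{prop:hodge}(2).

Now apply Proposition \ref{prop:hodge}(4) to $D$ and to $D'$, which have the
same Green operator. The first line above shows that $\|\Pi_-N\alpha\|$ is the
norm of the component of $g\alpha$ in $\im D'^*$. It also shows that $g\alpha$
has no component in $\im D'$. Therefore
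\[
\|\Pi_-N\alpha\|^2=\|g\alpha\|^2-\|U\alpha\|^2 .
\]
In the same way the second line gives
\[
\|\Pi_+N\alpha\|^2=\|\bar g\alpha\|^2-\|U^*\alpha\|^2 .
\]
As $\|g\alpha\|=\|\bar g\alpha\|$, substitution in \eqref{eq:second} proves the
lemma.
\end{proof}

\subsection{The monotonicity theorem}

\begin{df}
A \emph{level functional} of $g$ is a linear combination $\sum_pa_p\ev_p$, where
the points $p$ are critical points of $g$ with a common critical value.
\end{df}

The same expression defines a functional on $\ch_{\tau g}$ for each $\tau>0$.
Given level functionals $\lambda_1,\dots,\lambda_k$, put
\[
\Phi_g(\tau)=\|\lambda_1\wedge\dots\wedge\lambda_k\|_{\Lambda^k\ch_{\tau g}^*}.
\]
Thus $\Phi_g(\tau)^2$ is the Gram determinant of the $\lambda_i$ on
$\ch_{\tau g}$.

\begin{thm}\label{thm:mono}
Let $\lambda_1,\dots,\lambda_k$ be level functionals which are linearly
independent on $\ch_g$. Then $\log\Phi_g(e^s)$ is a convex function of $s$. If
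all the critical points involved have multiplicity at least $\mu$, then
$\tau^{-kn/\mu}\Phi_g(\tau)$ is nonincreasing in $\tau$.
\end{thm}

\begin{proof}
Let $K=\bigcap_i\ker\lambda_i\subset\ch_g$. The span of the $\lambda_i$ is the
dual of $\ch_g/K$. Taking determinants in fixed bases and using
\eqref{eq:evscale}, we obtain
\begin{equation}\label{eq:logdet}
2\log\Phi_g(e^s)=\log\det(H_s|_K)-\log\det H_s+kns+\text{const}.
\end{equation}
It is enough to show that the second derivative is nonnegative at $s=0$, since
we may replace $g$ by any positive multiple.

If $\alpha$ is harmonic, then $g\alpha$ is a smooth $D$-closed $L^2$ form in the
class of $U\alpha$. Lemma \ref{lm:ev} gives
$\ev_p(U\alpha)=g(p)\ev_p(\alpha)$. Hence $\lambda_i\circ U$ is a multiple of
$\lambda_i$, and $U(K)\subset K$.

Let $\pi$ be the orthogonal projection of $\ch_g$ onto $K$, and let
$\|\cdot\|_2$ denote the Hilbert--Schmidt norm. By Lemma \ref{lm:tt}, the
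coefficient of $s^2$ in $\log\det(H_s|_K)$ is
\begin{multline*}
2\tr\big(\pi(Q^2+UU^*-U^*U)\pi\big)-2\tr\big((\pi Q\pi)^2\big)\\
=2\big(\|Q\pi\|_2^2-\|\pi Q\pi\|_2^2\big)+2\big(\|\pi U\|_2^2-\|U\pi\|_2^2\big).
\end{multline*}
The first bracket is nonnegative. So is the second, because $U\pi=\pi U\pi$.
The same computation with $\pi=1$ shows that the coefficient of $s^2$ in
$\log\det H_s$ is zero. By \eqref{eq:logdet}, this proves convexity.

Now let $p$ be a critical point of multiplicity at least $\mu$, and let
$\tau\ge1$. On the ball with center $p$ and radius $r=\tau^{-1/\mu}$ we have
\[
|d(\tau g)|\le M\tau r^{\mu-1}=M/r,
\]
with $M$ independent of $\tau$. Apply Lemma \ref{lm:local} to harmonic
representatives. It shows that the norm of $\ev_p$ on $\ch_{\tau g}$ is
$O(\tau^{n/\mu})$. Thus the convex function $\log\Phi_g(e^s)-kns/\mu$ is bounded
above as $s\to+\infty$. Such a function is nonincreasing on $\R$.
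\end{proof}

\section{The interpolation theorem}\label{sec:interp}

\subsection{Proof of Theorem \ref{thm:main}}

The set $\Sigma$ is finite. Suppose that it does not impose independent
conditions in degree $m$. Then there are numbers $a_p$, not all zero, such that
\begin{equation}\label{eq:relation}
\sum_{p\in\Sigma}a_p\psi(p)=0\qquad\text{whenever }\deg\psi\le m .
\end{equation}
We shall deduce that
\begin{equation}\label{eq:goal}
\frac{m+n+1}{d}\le\frac n\mu+\frac{k-1}2 .
\end{equation}
This inequality fails for every $m$ in the range stated in the theorem.

Discard the points with $a_p=0$. The right side of \eqref{eq:goal} increases
with $k$, so we may assume that $f$ takes exactly $k$ distinct values
$c_1,\dots,c_k$ on $\Sigma$. Put
\[
\lambda_i=\sum_{p\in\Sigma,\ f(p)=c_i}a_p\ev_p,\qquad 1\le i\le k .
\]
In what follows $c$ and $C$ denote positive constants which are independent of
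the parameters $\epsilon$ and $\tau$.

\subsubsection{\underline{Perturbation at infinity}}

Choose monic polynomials $q_1,\dots,q_n$ in one variable, all of the same degree
greater than $d$, such that $q_j(t)$ is divisible by
$\prod_{p\in\Sigma}(t-p_j)^\mu$. For $\epsilon>0$ set
\[
P=\sum_jq_j(z_j),\qquad g=f+\epsilon P .
\]
Then $g$ is regular at infinity. Each $p\in\Sigma$ is a critical point of $g$ of
multiplicity at least $\mu$, and $g(p)=f(p)$. So the $\lambda_i$ are level
functionals of $g$.

\subsubsection{\underline{The lower bound}}

For each $i$ choose a point $p^{(i)}\in\Sigma$ on the level $c_i$. Since it is an
isolated critical point of $f$, it is the center of a closed ball containing no
other critical point of $f$. For $0<\epsilon\le\epsilon_0$, Lemma \ref{lm:bump}
gives a $D_g$-closed form $\theta_i$ supported in this ball. These forms satisfy
\[
\lambda_i(\theta_l)=\delta_{il}\,a_{p^{(i)}},\qquad\|\theta_l\|\le C .
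\]
So the $\lambda_i$ are linearly independent on $\ch_g$. Pairing
$\lambda_1\wedge\dots\wedge\lambda_k$ with the exterior product of the classes
of the $\theta_l$ gives
\[
\Phi_g(1)\ge\prod_i\frac{|a_{p^{(i)}}|}{\|\theta_i\|}\ge c .
\]
By Theorem \ref{thm:mono},
\begin{equation}\label{eq:lower}
\Phi_g(\tau)\ge c\,\tau^{kn/\mu}
\qquad\text{for all }0<\tau\le1\text{ and }0<\epsilon\le\epsilon_0 .
\end{equation}

\subsubsection{\underline{The upper bound}}

Fix $R_0\ge1$ such that $|p|\le R_0$ for all $p\in\Sigma$. Let $\tau$ be so
small that $R:=\tau^{-1/d}\ge4R_0$. Since $\deg f\le d$, on the ball
$B=\{|z|<R\}$ we have
\[
|d(\tau f)|\le M\tau R^{d-1}=M/R,
\]
where $M$ depends only on $f$. Now choose
$\epsilon=\epsilon(\tau)\in(0,\epsilon_0]$ so small that
$|d(\tau g)|\le(M+1)/R$ on $B$.

For $0\le j\le k-1$ put
\[
\nu_j=\sum_ic_i^{\,j}\lambda_i=\sum_{p\in\Sigma}a_pf(p)^j\ev_p,\qquad l_j=m-jd .
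\]
Let $\alpha$ be a harmonic $n$-form for $\tau g$ of norm one. Lemma
\ref{lm:local} gives a holomorphic function $h$ on $B$ such that
\[
\nu_j(\alpha)=\sum_{p\in\Sigma}a_pf(p)^jh(p),\qquad
|h(z)|\le CR^{-n}\ \text{ for }|z|\le R/2 .
\]

Suppose that $l_j\ge0$. By \eqref{eq:relation}, the sum does not change if we
subtract from $h$ its Taylor polynomial of degree $l_j$ at the origin. By
Cauchy's estimates, the remainder is at most $CR^{-n}(2R_0/R)^{l_j+1}$ in
absolute value on $\Sigma$. Therefore
\[
\|\nu_j\|_{\ch_{\tau g}^*}\le CR^{-n-l_j-1}=C\,\tau^{(m+n+1)/d-j}.
\]
If $l_j<0$, the same inequality holds because $R^{-n}\le R^{-n-l_j-1}$.

The product $\nu_0\wedge\dots\wedge\nu_{k-1}$ equals
$\lambda_1\wedge\dots\wedge\lambda_k$ times the Vandermonde determinant of
$c_1,\dots,c_k$, which is a nonzero constant. Hadamard's inequality now gives
\begin{equation}\label{eq:upper}
\Phi_g(\tau)\le C\,\tau^{\,k(m+n+1)/d-k(k-1)/2}.
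\end{equation}

For every sufficiently small $\tau$, both \eqref{eq:lower} and \eqref{eq:upper}
apply to $g=f+\epsilon(\tau)P$. Their constants do not depend on $\tau$.
Letting $\tau\to0$ and comparing exponents, we obtain \eqref{eq:goal}. This
proves Theorem \ref{thm:main}. \qed

\subsection{Sharpness}

\begin{ex}\label{ex:sharp}
Let $1\le k\le n+1$. Let $A$ be a polynomial in one variable of degree
$\lfloor d/2\rfloor$ with simple roots, and put
\[
f=\sum_{j=1}^{k-1}T_d(z_j)+\sum_{j=k}^nA(z_j)^2 .
\]
Let $\Sigma$ be the grid defined by $T_d'(z_j)=0$ for $j<k$ and $A(z_j)=0$ for
$j\ge k$. Its points are nondegenerate critical points of $f$. The critical
values of $T_d$ lie in $\{1,-1\}$, so $f$ takes at most $k$ values on $\Sigma$.

On a grid with side lengths $n_1,\dots,n_n$, the product of the top divided
differences in the $n$ variables is a nonzero functional. It annihilates all
polynomials of degree less than $\sum_j(n_j-1)$. Hence
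\[
m_n(d,k)\ge(k-1)(d-2)+(n-k+1)\big(\lfloor d/2\rfloor-1\big).
\]
For even $d$ the right side is $\frac12(n+k-1)d-n-(k-1)$. For odd $d$ it differs
from this expression by at most $n/2$. Together with Theorem \ref{thm:main} for
$\mu=2$, this proves Corollary \ref{crl:sharp}.
\end{ex}

\section{Applications to Chmutov's problem}

\subsection{Counting critical points}\label{subsec:count}

\begin{lm}\label{lm:ci}
Let $\Sigma$ be a set of isolated common zeros of polynomials $f_1,\dots,f_n$ of
degree at most $d-1$ on $\C^n$. If $\Sigma$ imposes independent conditions in
degree $m$, then
\[
\#\Sigma\le\#\Big\{b\in\Z^n:\ 0\le b_j\le d-2,\ \ \sum_jb_j\le m\Big\}.
\]
\end{lm}

\begin{proof}
Let $I_t$ be the ideal generated by the polynomials $f_j+tz_j^{d-1}$. The
resultant of their homogeneous parts of degree $d-1$ is a nonzero polynomial in
$t$. So for small $t\ne0$ these parts form a regular sequence. The quotient by
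this sequence has Hilbert series $(1+x+\dots+x^{d-2})^n$. Consequently the image
in $\C[z]/I_t$ of the polynomials of degree at most $m$ has dimension at most the
number in the statement.

An isolated zero of a holomorphic map $\C^n\to\C^n$ persists under small
perturbations. So for each $p\in\Sigma$ there is a zero $p_t$ of $I_t$ with
$p_t\to p$ as $t\to0$. Imposing independent conditions is an open property, so
the points $p_t$ do so in degree $m$ for small $t$. The image considered above
therefore maps onto $\C^{\Sigma}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Apply Theorem \ref{thm:main} with $\mu=2$. Then apply Lemma \ref{lm:ci} to the
partial derivatives of $f$ and substitute $a_j=b_j+1$. This gives the first
inequality.

Let $n=3$ and $k=2$. The excluded triples are those with $\sum a_j>2d$. The
substitution $a_j\mapsto d-a_j$ identifies them with the triples of positive
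integers whose sum is at most $d-1$. There are $\binom{d-1}3$ of these.

In general, attach to each counted point $a$ the unit cube
$\prod_j[a_j-1,a_j]$. Comparing volumes gives
\begin{equation}\label{eq:vol}
M_n(d,k)\le v_n(k)\,d^n,\qquad
v_n(k)=\vol\Big\{x\in[0,1]^n:\ \sum_jx_j\le\frac{n+k-1}2\Big\}.
\end{equation}
Let $S_n$ be a sum of $n$ independent random variables, each uniform on $[0,1]$.
By symmetry,
\[
v_n(2)=\tfrac12+\tfrac12\operatorname{Prob}\big(|S_n-n/2|\le\tfrac12\big).
\]
The density of $S_3$ is symmetric and unimodal. So $S_3$ lies in any given
interval of length one with probability at most
$\operatorname{Prob}(1\le S_3\le2)=\frac23$. By conditioning on the other
summands, the same bound holds for $S_n$ when $n\ge3$. Hence
$v_n(2)\le\frac56$ for all $n\ge3$.
\end{proof}

\subsection{Threefolds with separated variables}\label{subsec:sep}

\begin{proof}[Proof of Corollary \ref{crl:sep}]
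Consider first the isolated singular points on the hyperplane at infinity. They
are isolated common zeros in $\IP^3$ of five forms of degree $d-1$. By the
refined B\'ezout theorem there are at most $(d-1)^3$ of them.

Let the affine equation be $g(x)=h(y)$. A polynomial is constant on each
irreducible component of its critical locus. So an isolated affine singular
point is a pair of isolated critical points of $g$ and $h$ with the same value.

Let $u_1\ge u_2\ge\cdots$ be the numbers of isolated critical points on the
levels of $g$, and let $w_1\ge w_2\ge\cdots$ be those for $h$. By the
rearrangement inequality, the number of pairs is at most $\sum_iu_iw_i$.
Summation by parts shows that this sum does not decrease if one sequence is
replaced by a sequence with larger partial sums, provided that the other is
nonnegative and nonincreasing. Up to exchanging $g$ and $h$, there are two
cases.

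Suppose that $h$ depends on one variable. Then $w_1\le d/2$ and
$\sum_iw_i\le d$. Hence
\[
\sum_iu_iw_i\le\frac d2(u_1+u_2)\le\frac d2\,M_3(d,2)\le\frac5{12}d^4 .
\]

Suppose that $g$ and $h$ each depend on two variables. In \eqref{eq:vol} we have
$v_2(1)=\frac12$, $v_2(2)=\frac78$, and $v_2(k)=1$ for $k\ge3$. So the partial
sums of both sequences are bounded by those of
$(\frac12,\frac38,\frac18,0,\dots)\,d^2$. Hence
\[
\sum_iu_iw_i\le\Big(\frac14+\frac9{64}+\frac1{64}\Big)d^4
=\frac{13}{32}d^4<\frac5{12}d^4 .\qedhere
\]
\end{proof}

\end{document}
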